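\documentclass{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{main*}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{standing}{Standing Assumptions}
\renewcommand{\labelenumi}{\arabic{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\pS}{\mathcal{S}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\KK}{K\!K}
\newcommand{\Cl}{\mathbb{C}\mathrm{l}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\la}{\langle}
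\newcommand{\ra}{\rangle}
\newcommand{\bO}{{\overline\Omega}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Local boundary value problems for generalised Dirac-Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove an index theorem for generalised Dirac-Schr\"odinger operators on compact domains with Lipschitz boundary. The potential is a continuous family of unbounded operators on a Hilbert module, and the boundary condition is local and only needs to be measurable. We show that the boundary value problem represents the Kasparov product of the potential with the differential operator, which solves a problem posed by van den Dungen. For spin$^c$ Dirac operators and smooth boundaries, we determine which potentials stably admit a local boundary condition, and we show that our boundary conditions exhaust all local ones up to $\KK$-equivalence. As an application, we obtain a dihedral rigidity theorem for scalar curvature which allows arbitrary Lipschitz singularities of the boundary in codimension three. It includes a short proof of Gromov's dihedral rigidity conjecture for convex polytopes.
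\end{abstract}

\section{Introduction}

Let $\D$ be a symmetric elliptic first-order differential operator on a Riemannian manifold $M$, and let $\{\pS(x)\}_{x\in M}$ be a family of self-adjoint operators with compact resolvents on a Hilbert space $\mH$. The operator $\D-i\pS(\cdot)$ is called a \emph{generalised Dirac-Schr\"odinger operator}. If $\D$ is self-adjoint, and if the potential is invertible and varies slowly near infinity, then this operator is Fredholm, and
\begin{equation}\label{eq:intro}
\Index\big(\D-i\pS(\cdot)\big)=[\pS(\cdot)]\otimes_{C_0(M)}[\D].
\end{equation}
This is due to Kaad and Lesch \cite{KL13} for differentiable potentials, and to van den Dungen \cite{vdD19} for continuous ones. On the real line it says that the index equals the spectral flow. For later developments we refer to \cite{vdD25,BCDR26}.

The right-hand side of \eqref{eq:intro} also makes sense on the interior of a compact manifold with boundary. Van den Dungen asked whether it is then the index of a boundary value problem \cite[\S5.3]{vdD19}. For smooth potentials of finite rank this is a theorem of R{\aa}de \cite{Rad94} (see also \cite{Fre98}), and the case of an interval is treated in \cite{DR21}. In general, the standard theory of elliptic boundary value problems does not apply. The fibres are infinite-dimensional, and the potential is not of lower order. Furthermore, the natural boundary condition depends on the potential, so it is merely continuous, and imposing it on the Sobolev space $H^1$ need not give a Fredholm operator (Remark \ref{rem:sharp}).

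In this paper we solve the problem by working with square-integrable boundary values. This approach needs so little regularity that it also covers Lipschitz boundaries and discontinuous boundary conditions. Let $\Omega\subset M$ be a precompact open subset with Lipschitz boundary $N$ and outer conormal $\nu$. Let $\D$ act on a bundle $F$, with principal symbol $\sigma$, and write $\tau u:=|\sigma(\nu)|^{1/2}u|_N$. Suppose that the operators $\{\pS(x)\}_{x\in\bO}$ have a common domain $W$, are norm-continuous as maps $W\to\mH$, and are invertible for $x\in N$.

\begin{main*}
Let $\{\chi(y)\}_{y\in N}$ be a measurable family of self-adjoint unitaries on $\mH\otimes F_y$ such that
\[
\esssup_{y\in N}\big\|\chi(y)-\sgn\pS(y)\otimes\sgn\big(i\sigma(\nu_y)\big)\big\|<\sqrt2 .
\]
Then $\D-i\pS(\cdot)$ with the boundary condition $\chi\tau u=\tau u$ is Fredholm on $L^2(\Omega,\mH\otimes F)$, and its index equals $[\pS(\cdot)]\otimes_{C_0(\Omega)}[\D]$.
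\end{main*}

The domain of the operator is specified in Definition \ref{defn:T}. The centre of the above ball of boundary conditions is R{\aa}de's condition. We prove the theorem for graded Hilbert modules over an arbitrary $\sigma$-unital $C^*$-algebra, as an equality of $\KK$-classes over $C(\bO)$ (Theorems \ref{thm:sa} and \ref{thm:product}). It therefore also computes the family index and the spectral flow of self-adjoint boundary value problems of this kind, which in the smooth finite-rank case were studied in \cite{Pro13,GL15}.

Our second result is a converse, in the spirit of Atiyah and Bott \cite{AB64}. Let $\D$ be a spin$^c$ Dirac operator, let $N$ be smooth, and drop the invertibility of the potential. After stabilisation, a local boundary condition with compact resolvents exists if and only if the $K$-theory class of $\pS(\cdot)|_N$ vanishes. Every such boundary condition is $\KK$-equivalent to R{\aa}de's condition for a bounded perturbation of the stabilised potential (Theorem \ref{thm:AB}).

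Our third result is geometric. Gromov's dihedral rigidity conjecture \cite{Gro14} states that a metric on a convex polytope is flat if it has non-negative scalar curvature, mean convex faces, and dihedral angles not exceeding the Euclidean ones. Important cases are due to Li \cite{Li20} and Brendle \cite{Bre24}, and the general case is treated by Wang, Xie, and Yu \cite{WXY21,WX22}, through an index theory on polyhedral manifolds which depends on the angle inequalities. The relevant boundary conditions jump along the edges, but they lie in the ball of the Main Theorem. We thus obtain the index without any assumption on the angles, and without any analysis at the vertices. This leads to a rigidity theorem in which the boundary may have arbitrary Lipschitz singularities along a set of codimension three (Theorem \ref{thm:rigidity}). We claim no priority for the case of polytopes.

The analytic idea goes back to Friedrichs' symmetric positive systems \cite{Fri58,LP60}: near a boundary point $x_0$, multiplication by $\sgn\pS(x_0)$ makes the problem dissipative. We observe that the same inequality is the positivity condition for the Kasparov product.

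In Section \ref{sec:KK} we collect some facts on Hilbert modules and $\KK$-theory. In Section \ref{sec:BVP} we define the boundary value problem and prove that it is self-adjoint with compact resolvents. Section \ref{sec:product} contains the index theorem and its converse, and Section \ref{sec:scal} the application to scalar curvature.

\section{Hilbert modules and unbounded KK-theory}\label{sec:KK}

We refer to \cite{Lan95,Bla98} for Hilbert modules and $\KK$-theory. All $C^*$-algebras are complex, $\sigma$-unital, and $\Z_2$-graded, and all Hilbert modules are graded and countably generated. We write $\re a:=\frac12(a+a^*)$ and $\{a,a'\}:=aa'+a'a$. Recall that a bounded module map $X$ satisfies $\la Xu|Xu\ra\le\|X\|^2\la u|u\ra$. A densely defined symmetric operator $T$ is regular self-adjoint if $T\pm i\mu$ are surjective for some $\mu>0$. Its bounded transform is given by the strongly convergent integral
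\begin{equation}\label{eq:b}
b(T):=T(1+T^2)^{-1/2}=\frac1\pi\sum_\pm\int_0^\infty(T\pm i\mu_s)^{-1}\,ds,\qquad\mu_s:=\sqrt{1+s^2}.
\end{equation}

\subsection{Families of unbounded operators}

Let $E$ be a Hilbert $B$-module. We consider families $\{\pS(x)\}$ of odd regular self-adjoint operators on $E$, parametrised by a compact space, with the following properties.
\begin{itemize}
\item[(A1)] The operators $\pS(x)$ have compact resolvents and a common domain $W$.
\item[(A2)] The map $x\mapsto\pS(x)\in\Hom_B(W,E)$ is norm-continuous.
\end{itemize}
We write $\Lambda_x:=(1+\pS(x)^2)^{1/2}$. The next two lemmas are known (see \cite{Les05} and the appendix of \cite{vdD25}), and we include their short proofs.

\begin{lem}\label{lem:interp}
Let $\Lambda$ be a positive invertible regular operator on $E$, and let $R$ be symmetric on $\Dom\Lambda$. Then $\Lambda^{-1/2}R\Lambda^{-1/2}$ extends to a self-adjoint endomorphism of norm at most $\|R\Lambda^{-1}\|$.
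\end{lem}
\begin{proof}
The operator $R\Lambda^{-1}$ is bounded by the closed graph theorem. Let $p=\phi(\Lambda)$ with $\phi\in C_c(\R,[0,1])$. The self-adjoint endomorphism $p\Lambda^{-1/2}R\Lambda^{-1/2}p$ has the same spectral radius as $pR\Lambda^{-1}p$, so its norm is at most $\|R\Lambda^{-1}\|$. Now let $\phi$ increase to $1$.
\end{proof}

\begin{lem}\label{lem:cts}
The domain $V:=\Dom\Lambda_x^{1/2}$ is independent of $x$, up to equivalence of norms. If $\phi$ is continuous on $[-\infty,\infty]$, then $\phi(\pS(x))$ is norm-continuous in $x$, both on $E$ and on $V$.
\end{lem}
\begin{proof}
Lemma \ref{lem:interp} gives $\|\Lambda_y^{1/2}\Lambda_x^{-1/2}\|^2\le\|\Lambda_y\Lambda_x^{-1}\|$, which is uniformly bounded. This proves the first statement. Since $\int_0^\infty\Lambda_x(\Lambda_x^2+s^2)^{-1}ds=\frac\pi2$, the resolvent identity and the Cauchy-Schwarz inequality in \eqref{eq:b} yield
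\[
\big\|b(\pS(x))-b(\pS(y))\big\|\le\big\|\Lambda_x^{-1/2}\big(\pS(x)-\pS(y)\big)\Lambda_y^{-1/2}\big\| .
\]
This tends to zero as $x\to y$, by Lemma \ref{lem:interp}. Hence $\phi(\pS(x))$ is continuous on $E$. Conjugating with $\pS(x)+i$, we see that it is also continuous on $W$. For real $\phi$, continuity on $V$ follows by applying Lemma \ref{lem:interp} to $X\Lambda_yX$, where $X=\phi(\pS(x))-\phi(\pS(y))$.
\end{proof}

\subsection{Recognising the Kasparov product}\label{sec:CS}

We use the criterion of Connes and Skandalis \cite[\S18.4]{Bla98}. Let $(E_1,\Phi_1)$ and $(E_2,\Phi_2)$ be composable Kasparov modules, where a separable algebra $A$ acts on $E_1$. For homogeneous $\xi\in E_1$, let $t_\xi\colon E_2\to E_1\hot E_2$ be the map $v\mapsto\xi\hot v$ into the interior tensor product. Suppose that $(E_1\hot E_2,\Phi)$ is a Kasparov module, and that $\Phi_1,\Phi_2,\Phi$ are self-adjoint. Then $\Phi$ represents the Kasparov product if
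\begin{enumerate}
\item $\Phi t_\xi-(-1)^{\deg\xi}t_\xi\Phi_2$ is compact for all $\xi$ in a total subset of $E_1$;
\item $a\{\Phi_1\hot1,\Phi\}a^*\ge0$ modulo compact operators, for all $a\in A$.
\end{enumerate}
For the second condition we need a variant of an argument of Kucerovsky \cite{Kuc97}. It matters here that $G$ is not assumed to preserve the domain of $T$.

\begin{lem}\label{lem:pos}
Let $T$ be regular self-adjoint with compact resolvents. Let $G$ be a self-adjoint endomorphism such that $2\re\la Gu|Tu\ra\ge-c\la u|u\ra$ for all $u\in\Dom T$. Then $\{G,b(T)\}\ge0$ modulo compact operators.
\end{lem}
\begin{proof}
Let $R=(T\pm i\mu_s)^{-1}$. Then
\[
\la f|(GR+R^*G)f\ra=2\re\la GRf|TRf\ra\ge-c\la f|(\mu_s^2+T^2)^{-1}f\ra .
\]
Inserting this into \eqref{eq:b} gives $\{G,b(T)\}\ge-c(1+T^2)^{-1/2}$.
\end{proof}

\section{Boundary value problems}\label{sec:BVP}

\begin{standing}
Let $M$ be an $n$-dimensional Riemannian manifold, and let $\Omega\subset M$ be a precompact open subset with Lipschitz boundary $N$. This means that, in suitable smooth charts, $\Omega$ is the region above the graph of a Lipschitz function. Let $\mC$ be a complex Clifford algebra (possibly $\C$), and let $F\to M$ be a graded bundle of finite-dimensional Hilbert $\mC$-modules. Let $\D$ be an odd, $\mC$-linear, symmetric elliptic first-order differential operator on $F$. Let $\{\pS(x)\}_{x\in\bO}$ be a family of odd regular self-adjoint operators on a Hilbert $B$-module $E$, satisfying (A1) and (A2).
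\end{standing}

The ungraded setting of the introduction is a special case, as we explain in Corollary \ref{coro:ungraded}.

\subsection{Elliptic operators on Lipschitz domains}

The symbol is defined by $\sigma(da):=[\D,a]$. Almost everywhere on $N$ we have the polar decomposition $\sigma(\nu)=\bn|\sigma(\nu)|$, where $\bn$ is an odd skew-adjoint unitary. With $\tau u:=|\sigma(\nu)|^{1/2}u|_N$, Green's formula reads
\begin{equation}\label{eq:Green}
\la\D u|v\ra-\la u|\D v\ra=\la\bn\tau u|\tau v\ra,\qquad u,v\in C^\infty(\bO,F).
\end{equation}
Let $\X_F$ be the completion of $C^\infty(\bO,F)$ for the inner product $\la u|u\ra+\la\D u|\D u\ra+\la\tau u|\tau u\ra$. By \eqref{eq:Green}, the natural map $\X_F\to L^2(\Omega,F)$ is injective. The following lemma says that weak and strong boundary values agree. The cancellation in its proof is the one used in Privalov's lemma on Cauchy integrals.

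\begin{lem}\label{lem:ws}
Suppose that $v,f\in L^2(\Omega,F)$ and $h\in L^2(N,F)$ satisfy $\la\D u|v\ra-\la u|f\ra=\la\bn\tau u|h\ra$ for all $u\in C^\infty(\bO,F)$. Then:
\begin{enumerate}
\item $v\in\X_F$, with $\D v=f$ and $\tau v=h$;
\item if $Z\subset N$ is closed with surface measure zero, then $\int_{\{d(\cdot,Z)<s\}}|v|^2=o(s)$ as $s\to0$.
\end{enumerate}
Furthermore, the inclusion $\X_F\to L^2(\Omega,F)$ is compact.
\end{lem}
\begin{proof}
For $n=1$ we have $v\in H^1(\Omega)$, and the statements are clear. So let $n\ge2$. Extend $v$ and $f$ by zero. As distributions on $M$ we then have $\D v=f+h'\delta_N$, where $h':=-\bn|\sigma(\nu)|^{1/2}h$ and $\delta_N$ is the surface measure. By the trace theorem $h'\delta_N\in H^{-3/4}(M)$, so elliptic regularity gives $v\in H^{1/4}(M)$, with a corresponding estimate. This proves the compactness.

Using a partition of unity and interior regularity, we may assume that $v$ is compactly supported in a boundary chart. Let $e$ be the vertical unit vector. A parametrix of $\D$ gives $v=v_1+v_2$, where $v_1\in H^1$ and $v_2(x)=\int_Nk(x,z)h'(z)\,dz$, with
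\[
|k(x,z)|\le c|x-z|^{1-n},\qquad|\nabla_xk(x,z)|\le c|x-z|^{-n}.
\]
For $y\in N$, the distance from $y\pm te$ to $N$ is comparable to $t$. Using the first estimate if $|y-z|\le2t$, and the second one otherwise, we obtain
\[
|k(y+te,z)-k(y-te,z)|\le c\,t\,(t+|y-z|)^{-n},\qquad y,z\in N .
\]
Hence $|v_2(y+te)-v_2(y-te)|$ is bounded by a multiple of the Hardy-Littlewood maximal function of $h'$. Now $v(y-te)=0$, and $\sup_t|v_1(y+te)|$ is square-integrable in $y$. Therefore
\begin{equation}\label{eq:max}
y\mapsto\sup_{0<t<t_0}|v(y+te)|\quad\text{belongs to }L^2(N).
\end{equation}
If $d(y+te,Z)<s$, then both $t$ and $d(y,Z)$ are $O(s)$. Thus \eqref{eq:max} implies 2).

The translate $v^t:=v(\cdot+te)$ lies in $H^1(\Omega)\subset\X_F$, and $\tau v^t$ is bounded in $L^2(N)$ by \eqref{eq:max}. The interior elliptic estimate gives $\|\nabla v^t\|_{L^2(\Omega)}\le c(\|f\|+t^{-1}\|v\|)$. Since translation changes the coefficients of $\D$ by $O(t)$, it follows that $\D v^t$ is bounded in $L^2(\Omega)$. So $v^t$ is bounded in the Hilbert space $\X_F$ and converges to $v$ in $L^2$, which shows that $v\in\X_F$. Green's formula then identifies $\D v$ and $\tau v$.
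\end{proof}

\subsection{The product operator}

Consider the Hilbert $B\hot\mC$-modules
\[
\E:=E\hot L^2(\Omega,F),\qquad\mN:=E\hot L^2(N,F).
\]
We denote operators on one tensor factor and their graded extensions by the same symbol. In particular, odd operators on $E$ anticommute with $\D$ and $\bn$.

Let $\Lambda$ be one of the operators $\Lambda_x$. Let $\E^+\subset\E\subset\E^-$ be the Hilbert modules with inner products $\la u|u\ra_\pm:=\la\Lambda^{\pm1/2}u|\Lambda^{\pm1/2}u\ra$. The inner product of $\E$ extends to a pairing of $\E^-$ with $\E^+$. By Lemmas \ref{lem:interp} and \ref{lem:cts}, these modules do not depend on the choice of $\Lambda$, and the potential gives a bounded symmetric map $\pS(\cdot)\colon\E^+\to\E^-$. We define $\X$ as the completion of the algebraic tensor product $W\odot C^\infty(\bO,F)$ for the inner product
\[
\la u|u\ra_++\la\D u|\D u\ra_-+\la\tau u|\tau u\ra .
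\]
Green's formula \eqref{eq:Green} extends to $\X$ by continuity, and it again shows that $\X\subset\E^+$.

\begin{defn}\label{defn:T}
A \emph{boundary chirality} is an even self-adjoint unitary $\chi$ on $\mN$ which anticommutes with $\bn$ and commutes with $L^\infty(N)$. The corresponding \emph{product operator} on $\E$ is
\[
T_\chi:=\D+\pS(\cdot),\qquad\Dom T_\chi:=\big\{u\in\X:(\D+\pS(\cdot))u\in\E,\ \chi\tau u=\tau u\big\}.
\]
Suppose that $\pS(y)$ is invertible for all $y\in N$. Then \emph{R{\aa}de's chirality} is $\chi_\pS:=\sgn(\pS(\cdot))\,\bn$, and we call $\chi$ \emph{admissible} if $\|\chi-\chi_\pS\|<\sqrt2$.
\end{defn}

Since $\bn$ interchanges the eigenspaces of $\chi$, the operator $T_\chi$ is symmetric by \eqref{eq:Green}. We write $T_{\min}$ for the closure of $\D+\pS(\cdot)$ on $W\odot C_c^\infty(\Omega,F)$.

\subsection{Regularity and self-adjointness}

We begin with perturbations of a constant potential. Let $\pS_0$ be an odd invertible regular self-adjoint operator on $E$ with domain $W$. In the next lemma we use $\Lambda:=|\pS_0|$ to define the norms of $\E^\pm$. We write $\Gamma:=\sgn\pS_0$, we let $\mN_\pm$ be the eigenspaces of $\chi_0:=\Gamma\bn$, and we let $\tau_\pm$ be the corresponding components of $\tau$.

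\begin{lem}\label{lem:model}
Let $R\colon\E^+\to\E^-$ and $K\colon\mN_+\to\mN_-$ be module maps with $\|R\|\le\frac12$ and $\|K\|<1$, and let $\mu\in\R$. Then
\[
P\colon\X\to\E^-\oplus\mN_-,\qquad Pu:=\big((\D+\pS_0+R+i\mu)u,\ \tau_-u-K\tau_+u\big),
\]
is an isomorphism of Banach spaces.
\end{lem}
\begin{proof}
Let $Pu=(f,h)$. Green's formula with $v=\Gamma u$ gives
\[
2\re\la\Gamma u|\D u\ra=\la\tau_+u|\tau_+u\ra-\la\tau_-u|\tau_-u\ra .
\]
We also have $\la\Gamma u|\pS_0u\ra=\la u|u\ra_+$, $2\re\la\Gamma u|Ru\ra\ge-\la u|u\ra_+$, and $\re\la\Gamma u|i\mu u\ra=0$. For any $\delta>0$ we therefore obtain
\begin{align*}
\la u|u\ra_++\la\tau_+u|\tau_+u\ra&\le2\re\la\Gamma u|f\ra+\la\tau_-u|\tau_-u\ra\\
&\le\tfrac12\la u|u\ra_++2\la f|f\ra_-+(1+\delta)\|K\|^2\la\tau_+u|\tau_+u\ra+(1+\delta^{-1})\la h|h\ra .
\end{align*}
For small $\delta$ this bounds $u$ in $\E^+$ and $\tau u$ in $\mN$, and the equation then bounds $\D u$ in $\E^-$. Hence
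\begin{equation}\label{eq:apriori}
\|u\|_\X\le c\|Pu\| .
\end{equation}
The constant is uniform along the path $(tR,tK,t\mu)$, $t\in[0,1]$. By the method of continuity, it suffices to prove surjectivity when $R$, $K$, and $\mu$ vanish. Note that \eqref{eq:apriori} did not use that $\Lambda^{-1}$ is compact. We proceed in three steps.

First let $E=B=\Cl_1$, and let $\pS_0=\gamma$ be the odd self-adjoint generator. Then all modules are Hilbert spaces, and $\X=\X_{F'}$ for the bundle $F':=\Cl_1\hot F$. Suppose that $(v,k)$ is orthogonal to the range of $P$. By Lemma \ref{lem:ws} we have $v\in\X$, $\D v=-\gamma v$, and $\tau v=-\bn k\in\mN_+$. So $Pv=0$, whence $v=0$ and $k=0$. Thus $P$ is bijective.

Next let $E$ be arbitrary and $\Lambda$ bounded, so that $\X=E\hot\X_F$. The operator of the first step and its inverse are linear over $\Cl_1\hot\mC$, so they are given by elements of $\Cl_1\hot\Hom_\mC(\cdot,\cdot)$. Substituting $\Gamma$ for $\gamma$, we obtain an inverse of $P$ in the case $\Lambda=1$. For general bounded $\Lambda$ we apply the method of continuity to $(1-t)+t\Lambda$.

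Finally let $\Lambda$ be arbitrary. Let $\phi$ be continuous with support in $[0,m]$, and let $(f,h)\in\E\oplus\mN_-$. Let $u\in E\hot\X_F$ solve the problem in which $\Lambda$ is replaced by $\min(\Lambda,m)$. Then $\phi(\Lambda)u\in\X$ and $P\phi(\Lambda)u=\phi(\Lambda)(f,h)$. So the range of $P$ is dense, and it is closed by \eqref{eq:apriori}.
\end{proof}

Since discontinuous coefficients are allowed, we can localise with characteristic functions. Given $x_0\in\bO$ and a neighbourhood $O$ of $x_0$, we define a symmetric operator $T_O$ as in Definition \ref{defn:T}, from the following data.
\begin{itemize}
\item Let $x_0\in N$, and let $\chi$ be admissible. We put $\pS_0:=\pS(x_0)$ and $R:=1_O(\pS(\cdot)-\pS_0)$. We use the potential $\pS_0+R$ and the chirality $\chi':=\chi_0+1_O(\chi-\chi_0)$.
\item Let $x_0\in\Omega$ and $\overline O\subset\Omega$. With $E^{\mathrm{op}}$ denoting the oppositely graded module, we put
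\[
\pS_0:=\begin{pmatrix}\pS(x_0)&1\\1&-\pS(x_0)\end{pmatrix},\qquad R:=1_O\big(\pS(\cdot)-\pS(x_0)\big)\oplus0\qquad\text{on }E\oplus E^{\mathrm{op}} .
\]
This $\pS_0$ is invertible. We use the potential $\pS_0+R$ and the chirality $\chi':=\chi_0$. On $O$, the first component of $T_O(u_1,u_2)$ is $(\D+\pS(\cdot))u_1+u_2$.
\end{itemize}

\begin{lem}\label{lem:local}
If $O$ is sufficiently small, then $T_O$ is regular self-adjoint, and its resolvents are bounded maps into $\X$. If $x_0\in\Omega$ or $\chi=\chi_\pS$, then moreover $\Dom T_O\subset\Lambda^{-1/2}\X$.
\end{lem}
\begin{proof}
For small $O$ we have $\|R\Lambda^{-1}\|\le\frac12$, so that $R\colon\E^+\to\E^-$ has norm at most $\frac12$ by Lemma \ref{lem:interp}. Let $\Pi:=\frac12(1+\chi')$ and $\Pi_\pm:=\frac12(1\pm\chi_0)$. By Lemma \ref{lem:cts} we may assume that $s:=\|\Pi-\Pi_+\|<1/\sqrt2$. Then $\Ran\Pi$ is the graph of
\[
K:=\Pi_-\Pi\,\Pi_+(\Pi_+\Pi\,\Pi_+)^{-1}\colon\mN_+\to\mN_- .
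\]
For $h\in\Ran\Pi$ we have $\la\Pi_-h|\Pi_-h\ra\le s^2\la h|h\ra$, and hence $\|K\|^2\le s^2/(1-s^2)<1$. The first statement now follows from Lemma \ref{lem:model}.

For the second statement, consider $R':=\Lambda^{1/2}R\Lambda^{-1/2}$ and $K':=\Lambda^{1/2}K\Lambda^{-1/2}$. The norm of $R'\colon\E^+\to\E^-$ equals $\|R\Lambda^{-1}\|\le\frac12$. If $x_0\in\Omega$, then $K'=0$. If $\chi=\chi_\pS$, then $\|K'\|<1$ for small $O$, because $\sgn\pS(y)$ is continuous on $V$. Given $f\in\E$, Lemma \ref{lem:model} provides a solution $u'\in\X$ of the problem for $(R',K',\mu)$ with data $(\Lambda^{1/2}f,0)$. Then $(T_O+i\mu)^{-1}f=\Lambda^{-1/2}u'$.
\end{proof}

\begin{thm}\label{thm:sa}
Suppose that $\pS(\cdot)$ is invertible on $N$, and let $\chi$ be admissible. Then $T_\chi$ is regular self-adjoint with compact resolvents, and it defines a class $[T_\chi]\in\KK(C(\bO),B\hot\mC)$. If $\chi=\chi_\pS$, then $\D u$ and $\pS(\cdot)u$ both lie in $\E$ for every $u\in\Dom T_\chi$.
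\end{thm}
\begin{proof}
Cover $\bO$ by finitely many sets $O_j$ as in Lemma \ref{lem:local}, and choose real functions $\zeta_j\in C_c^\infty(O_j)$ with $\sum_j\zeta_j^2=1$ on $\bO$. Let $Q_j:=(T_{O_j}+i\mu)^{-1}$, compressed to the first summand in the interior case. These resolvents have norm at most $|\mu|^{-1}$. The operator $Q:=\sum_j\zeta_jQ_j\zeta_j$ maps $\E$ into $\Dom T_\chi$, and
\[
(T_\chi+i\mu)Q=1+\sum_j\sigma(d\zeta_j)Q_j\zeta_j+O(|\mu|^{-1})=1+O(|\mu|^{-1}),
\]
where the first error term comes from the components $u_2$. Hence $T_\chi+i\mu$ is surjective for large $|\mu|$, so $T_\chi$ is regular self-adjoint. Its resolvent is $Q$ followed on the right by an invertible operator. This proves the last statement, and shows that the resolvent is bounded as a map $\E\to\X$.

Choose $\phi_m\in C_c(\R,[0,1])$ equal to $1$ on $[0,m]$. Then $1-\phi_m(\Lambda)\colon\X\to\E$ has norm at most $m^{-1/2}$, and $\phi_m(\Lambda)$ is bounded from $\X$ to $E\hot\X_F$. Let $p_l$ be even $\mC$-linear projections of finite rank on $L^2(\Omega,F)$ which converge strongly to $1$. By Lemma \ref{lem:ws}, the norm of $1-p_l\colon\X_F\to L^2(\Omega,F)$ tends to zero. Thus the resolvent is a norm limit of operators $(\phi_m(\Lambda)\hot p_l)(T_\chi+i\mu)^{-1}$, and these are compact. Finally, each $a\in C^\infty(\bO)$ preserves the domain, and $[T_\chi,a]=\sigma(da)$ is bounded.
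\end{proof}

We also need interior regularity, for which no invertibility is assumed.

\begin{lem}\label{lem:interior}
If $u\in\Dom T_{\min}^*$ and $a\in C_c^\infty(\Omega,\R)$, then $au\in\X$, $\tau(au)=0$, and $(\D+\pS(\cdot))au=aT_{\min}^*u+\sigma(da)u$.
\end{lem}
\begin{proof}
We may assume that $a$ is supported in an interior set $O$ as in Lemma \ref{lem:local}. Let $v=(v_1,v_2)\in\Dom T_O$. Since $v\in\Lambda^{-1/2}\X$, we have $av_1\in\Dom T_{\min}$. Therefore
\[
\la(au,0)|T_Ov\ra=\la u|T_{\min}av_1-\sigma(da)v_1+av_2\ra=\big\la\big(aT_{\min}^*u+\sigma(da)u,\,au\big)\big|v\big\ra .
\]
As $T_O$ is self-adjoint, we find $(au,0)\in\Dom T_O$, and the statement follows.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $\Omega$ be the unit disc and $\D=\left(\begin{smallmatrix}0&-\partial\\\bar\partial&0\end{smallmatrix}\right)$, in the ungraded setting of the introduction.
\begin{enumerate}
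\item The constant $\sqrt2$ in Theorem \ref{thm:sa} is optimal. For $\pS=1$, the chirality $\mathrm{diag}(1,-1)$ anticommutes with R{\aa}de's, so their distance is $\sqrt2$. The domain contains $(p,0)$ for every holomorphic polynomial $p$, so it is not compactly embedded in $L^2$.
\item The space $\X$ cannot be replaced by $H^1$. Let $\pS=\left(\begin{smallmatrix}0&\bar g\\g&0\end{smallmatrix}\right)$, where $g$ is continuous and unimodular, with $\int_N|g(y)-g(z)|^2|y-z|^{-2}dz=\infty$ for almost all $y\in N$. (The argument of $g$ could be a Brownian bridge.) If $a$ and $ga$ both lie in $H^{1/2}(N)$, then $a=0$. So R{\aa}de's condition on $H^1$ is the Dirichlet condition, for which the cokernel is infinite-dimensional.
\end{enumerate}
\end{remark}

\section{The Kasparov product}\label{sec:product}

\subsection{The index theorem}

Choose a real function $\zeta\in C_c^\infty(M)$ equal to $1$ near $\bO$. Then $\D':=\zeta\D\zeta$ is essentially self-adjoint, and $b(\D')$ represents the class $[\D]\in\KK(C_0(\Omega),\mC)$ of the symmetric operator $\D|_\Omega$ \cite[\S10.8]{HR00}.

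Let $\phi\colon\R\to[-1,1]$ be odd and continuous, and equal to $\sgn$ outside a small interval around zero. The family $\Phi_1:=\phi(\pS(\cdot))$ defines a class $[\pS]_\bO\in\KK(\C,C(\bO,B))$. If $\pS(\cdot)$ is invertible on $N$, we choose the interval so small that $\Phi_1=\sgn\pS(\cdot)$ on $N$. Then $\Phi_1$ also defines a class $[\pS]_\Omega\in\KK(\C,C_0(\Omega,B))$.

A cycle over $C_0(\Omega,B)$ carries a left action of $C(\bO)$ by multiplication. A cycle over $C(\bO,B)$ can be restricted to $\Omega$, and is then a cycle for the left action of $C_0(\Omega)$. Taking the Kasparov product with $[\D]$, we obtain the cap products
\begin{equation}\label{eq:cap}
\begin{aligned}
\cap\,[\D]&\colon\KK(\C,C_0(\Omega,B))\to\KK(C(\bO),B\hot\mC),\\
\cap\,[\D]&\colon\KK(\C,C(\bO,B))\to\KK(C_0(\Omega),B\hot\mC).
\end{aligned}
\end{equation}
For the inclusion $\iota\colon C_0(\Omega)\to C(\bO)$ we have $\iota^*(x\cap[\D])=\iota_*(x)\cap[\D]$.

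\begin{defn}
A \emph{local realisation} of $\D+\pS(\cdot)$ is an odd regular self-adjoint extension $T$ of $T_{\min}$ with compact resolvents, whose domain is invariant under $C^\infty(\bO)$.
\end{defn}

Since $T\subset T_{\min}^*$, we have $[T,a]=\sigma(da)$, so $T$ defines a class $[T]\in\KK(C(\bO),B\hot\mC)$.

\begin{thm}\label{thm:product}
\begin{enumerate}
\item If $\pS(\cdot)$ is invertible on $N$ and $\chi$ is admissible, then $[T_\chi]=[\pS]_\Omega\cap[\D]$.
\item For any potential and any local realisation $T$, we have $\iota^*[T]=[\pS]_\bO\cap[\D]$.
\end{enumerate}
\end{thm}
\begin{proof}
In the first case we write $T=T_\chi$. We check the conditions of Section \ref{sec:CS} for $\Phi_1$ on $C_0(\Omega,E)$, $b(\D')$ on $B\hot L^2(M,F)$, and $b(T)$ on their interior tensor product $\E$.

Let $\xi=ae$, with $a\in C_c^\infty(\Omega)$ and $e\in W$ homogeneous. Then $t_\xi$ maps $\Dom\D'$ into $\Dom T_{\min}$, and $L:=Tt_\xi-(-1)^{\deg\xi}t_\xi\D'$ extends to an adjointable operator, built from $\pS(\cdot)\xi$ and $\sigma(da)$. By \eqref{eq:b},
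\[
b(T)t_\xi-(-1)^{\deg\xi}t_\xi b(\D')=-\frac1\pi\sum_\pm\int_0^\infty(T\pm i\mu_s)^{-1}L\big((-1)^{\deg\xi}\D'\pm i\mu_s\big)^{-1}ds .
\]
The integrand is compact and the integral converges in norm. This proves the first condition.

For the second condition we approximate $\Phi_1$ by a smooth family. Let $\epsilon>0$. By Lemmas \ref{lem:interp} and \ref{lem:cts}, there are finitely many points $x_j$ and real smooth functions $\zeta_j$ with $\sum_j\zeta_j^2=1$ on $\bO$, such that on the support of $\zeta_j$ we have
\[
\big\|\Lambda_j^{-1/2}(\pS(x)-\pS_j)\Lambda_j^{-1/2}\big\|\le\tfrac12,\qquad\|\phi(\pS(x))-\phi(\pS_j)\|\le\epsilon .
\]
Here $\pS_j:=\pS(x_j)$ and $\Lambda_j:=\Lambda_{x_j}$. The operator $G:=\sum_j\zeta_j^2\phi(\pS_j)$ preserves $\X$, it satisfies $\|G-\Phi_1\|\le\epsilon$, and $\{\D,G\}$ is bounded on $\E$. For $u\in\X$ we have
\[
2\re\la Gu|\pS(\cdot)u\ra\ge\sum_j\big\la\zeta_ju\big|\big(2\phi(\pS_j)\pS_j-\Lambda_j\big)\zeta_ju\big\ra\ge-c\la u|u\ra ,
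\]
because the function $2\phi(t)t-\sqrt{1+t^2}$ is bounded below. Together with Green's formula for $v=Gu$, this gives
\begin{equation}\label{eq:energy}
2\re\big\la Gu\big|(\D+\pS(\cdot))u\big\ra\ge\la\tau u|G\bn\tau u\ra-c_\epsilon\la u|u\ra .
\end{equation}

In the first case, any $h$ with $\chi h=h$ satisfies
\[
2\la h|\chi_\pS h\ra=2\la h|h\ra-\la(\chi-\chi_\pS)h|(\chi-\chi_\pS)h\ra\ge\big(2-\|\chi-\chi_\pS\|^2\big)\la h|h\ra .
\]
Since $\|G\bn-\chi_\pS\|\le\epsilon$, the boundary term in \eqref{eq:energy} is non-negative on $\Dom T$ for small $\epsilon$. Lemma \ref{lem:pos} then shows that $\{\Phi_1,b(T)\}\ge-2\epsilon$ modulo compact operators. Letting $\epsilon\to0$ proves the second condition.

In the second case, let $a\in C_c^\infty(\Omega,\R)$ and $u\in\Dom T$. By Lemma \ref{lem:interior} we may apply \eqref{eq:energy} to $au$, and there is no boundary term. Hence $2\re\la a^2Gu|Tu\ra\ge-c\la u|u\ra$. Since $[b(T),a]$ is compact, Lemma \ref{lem:pos} shows that $a\{G,b(T)\}a\ge0$ modulo compact operators. We now let $\epsilon\to0$, and let $a$ run through an approximate unit of $C_0(\Omega)$.
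\end{proof}

The following corollary contains the Main Theorem.

\begin{coro}\label{coro:ungraded}
Let $B$, $E$, and $F$ be ungraded, let $\D$ be symmetric and elliptic of first order, and let $\pS(\cdot)$ be a family of regular self-adjoint operators which satisfies (A1) and (A2) and is invertible on $N$. Let $\chi$ be a self-adjoint unitary on $E\otimes L^2(N,F)$ commuting with $L^\infty(N)$, such that $\|\chi-\sgn\pS(\cdot)\otimes i\bn\|<\sqrt2$. Then $\D-i\pS(\cdot)$ with the boundary condition $\chi\tau u=\tau u$ is regular and Fredholm, and
\[
\Index\big(\D-i\pS(\cdot)\big)=[\pS(\cdot)]\otimes_{C_0(\Omega)}[\D]\in K_0(B).
\]
\end{coro}
\begin{proof}
We pass to graded data by tensoring $E$ and $F$ with $\Cl_1$, and multiplying $\pS(\cdot)$ and $\D$ by the odd generators. Under the Morita equivalence of $\Cl_1\hot\Cl_1$ with $\C$, normalised as in \cite{KL13,vdD19}, the product operator and R{\aa}de's chirality become
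\[
\begin{pmatrix}0&\D+i\pS(\cdot)\\\D-i\pS(\cdot)&0\end{pmatrix},\qquad\big(\sgn\pS(\cdot)\otimes i\bn\big)\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The chirality $\mathrm{diag}(\chi,\bn\chi\bn)$ is admissible. We apply Theorems \ref{thm:sa} and \ref{thm:product}, and restrict the left action to $\C\subset C(\bO)$.
\end{proof}

In \cite[\S5.3]{vdD19}, a class is defined by attaching a cylindrical end to a smooth domain, and it is shown to equal $[\pS(\cdot)]\otimes_{C_0(\Omega)}[\D]$. By the corollary, this class is the index of R{\aa}de's boundary value problem. This answers the question raised there.

\subsection{Existence and classification of local boundary conditions}

We now allow the potential to be non-invertible on $N$. Let $\hat\mH_B$ be the standard graded Hilbert module. Put $E_\infty:=\C^{1|1}\hot\hat\mH_B$, and let $J$ be the odd involution which exchanges the two basis vectors of $\C^{1|1}$. Let $\pS_\infty:=J\hot k^{-1}$, where $k$ is an even strictly positive compact endomorphism of $\hat\mH_B$. This is a constant invertible potential, and we write $\pS':=\pS\oplus\pS_\infty$.

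A \emph{stable trivialisation} is a norm-continuous family $\{A(x)\}_{x\in\bO}$ of odd self-adjoint endomorphisms such that $\pS'+A$ is invertible on $N$. It plays the role of a spectral section \cite{MP97}. Since $A$ is bounded, Theorems \ref{thm:sa} and \ref{thm:product} show that the chirality $\chi_{\pS'+A}$ defines a local realisation $T^A$ of $\D+\pS'(\cdot)$, with $[T^A]=[\pS'+A]_\Omega\cap[\D]$.

\begin{lem}\label{lem:lift}
If $x\in\KK(\C,C_0(\Omega,B))$ satisfies $\iota_*x=[\pS]_\bO$ and $N$ is smooth, then $x=[\pS'+A]_\Omega$ for some stable trivialisation $A$.
\end{lem}
\begin{proof}
We represent $x$ by a self-adjoint operator $\Psi$ on $C_0(\Omega,\hat\mH_B)$. After applying a normalising function, we have $\Psi^2=1$ near $N$. By retracting a collar of $N$, we may assume that $\Psi$ extends to $C(\bO,\hat\mH_B)$. By hypothesis, $\Psi$ and $b(\pS(\cdot))$ have the same class over $C(\bO,B)$. So they are operator homotopic, up to unitary equivalence and the addition of degenerate cycles \cite[Theorem 18.5.3]{Bla98}.

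We may take both degenerate cycles to be $(C(\bO,E_\infty),J)$. Indeed, a degenerate cycle $(E',J')$ is a direct summand of $(\C^{1|1}\hot E',J)$ via $e\mapsto(e,J'e)/\sqrt2$. By the stabilisation theorem it is a direct summand of $(C(\bO,E_\infty),J)$. The latter is isomorphic to its own infinite multiple, so it absorbs $(E',J')$.

If $q$ and $q'$ are nearby odd self-adjoint unitaries in the Calkin algebra, then the unitary part of $1+q'q$ conjugates $q$ to $q'$. It is even and close to $1$, so it lifts to an even unitary. Following the operator homotopy, we obtain an even unitary $U$ such that
\[
U(\Psi\oplus J)U^*=b(\pS'(\cdot))+K ,
\]
where $K$ is a norm-continuous family of compact endomorphisms. This family is an involution on $N$, and it represents $x$.

Let $\Lambda:=(1+\pS'(\cdot)^2)^{1/2}$, and choose $\psi\in C_c(\R,\R)$ such that $K':=\psi(\Lambda)K\psi(\Lambda)$ satisfies $\|K-K'\|<1$. The family $A:=\Lambda^{1/2}K'\Lambda^{1/2}$ is bounded and norm-continuous, and $\pS'+A=\Lambda^{1/2}(b(\pS')+K')\Lambda^{1/2}$ is invertible on $N$. We connect $b(\pS')+K$ linearly to $b(\pS')+K'$, and then to $b(\pS'+A)$ by the path
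\[
\Lambda_t^{-1/2}(\pS'+A)\Lambda_t^{-1/2}=b(\pS'+tA)+(1-t)\Lambda_t^{-1/2}A\Lambda_t^{-1/2},\qquad\Lambda_t:=\big(1+(\pS'+tA)^2\big)^{1/2}.
\]
These paths are norm-continuous by Lemma \ref{lem:cts}. They consist of involutions modulo compact operators which are invertible on $N$. Applying a normalising function, we conclude that $x=[\pS'+A]_\Omega$.
\end{proof}

\begin{thm}\label{thm:AB}
Let $N$ be smooth, and let $\D$ be the $\Cl_n$-linear Dirac operator of a spin$^c$ structure. Then the following statements are equivalent:
\begin{enumerate}
\item $\D+\pS'(\cdot)$ has a local realisation;
\item the class of $\pS(\cdot)|_N$ vanishes in $\KK(\C,C(N,B))$;
\item there exists a stable trivialisation.
\end{enumerate}
For every local realisation $T$ of $\D+\pS(\cdot)$ or $\D+\pS'(\cdot)$, there is a stable trivialisation $A$ such that $[T]=[T^A]\in\KK(C(\bO),B\hot\Cl_n)$.
\end{thm}
\begin{proof}
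For this operator $\D$, both maps in \eqref{eq:cap} are isomorphisms. This is Poincar\'e duality for compact spin$^c$ manifolds with boundary \cite[\S4]{Kas88}. Given a local realisation $T$, we can therefore write $[T]=x\cap[\D]$. Since $[\pS']_\bO=[\pS]_\bO$, Theorem \ref{thm:product} gives
\[
\iota_*(x)\cap[\D]=\iota^*[T]=[\pS]_\bO\cap[\D],
\]
and hence $\iota_*x=[\pS]_\bO$. Lemma \ref{lem:lift} now proves the last statement, and also that 1) implies 3). We have already seen that 3) implies 1), and clearly 3) implies 2). Finally, by the exact sequence for the pair $(\bO,N)$ \cite{Ska85}, statement 2) means that $[\pS]_\bO$ lies in the image of $\iota_*$. So 2) implies 3) by Lemma \ref{lem:lift}.
\end{proof}

\section{Scalar curvature rigidity}\label{sec:scal}

In this section, $M$ is a spin manifold of dimension $n\ge2$, the Lipschitz domain $\Omega$ is connected, and $\D$ is the $\Cl_n$-linear Dirac operator. We take $E=B=\Cl_n$. For $e\in\R^n$ we write $\gamma(e)$ for the odd self-adjoint left multiplication on $E$, with $\gamma(e)^2=|e|^2$. We view $E\hot F$ as a hermitian bundle with the spin connection, so that $\gamma(e)$ is parallel and anticommutes with $\sigma$.

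\subsection{Discontinuous boundary conditions}

\begin{defn}
A measurable map $\eta\colon N\to S^{n-1}$ is \emph{sectorial} if there is a continuous map $v\colon N\to S^{n-1}$ and a constant $c>0$ such that $v\cdot\eta\ge c$ almost everywhere. Any two such maps $v$ are homotopic, and we define $\deg\eta:=\deg v$.
\end{defn}

\begin{prop}\label{prop:harmonic}
If $\eta$ is sectorial and $\deg\eta\ne0$, then there exists $0\ne u\in\X$ such that $\D u=0$ on $\Omega$ and $\sigma(\nu)u=\gamma(\eta)u$ on $N$.
\end{prop}
\begin{proof}
Extend $v$ to a continuous map $\bO\to\R^n$, and put $\pS:=\gamma(v)$ and $\chi:=\gamma(\eta)\sigma(\nu)$. Then $\|\chi-\chi_\pS\|=\esssup|\eta-v|<\sqrt2$. The class $[\pS]_\Omega$ is the pullback of the Bott class under $v$, so its pairing with $[\D]$ is $\pm\deg v$. By Theorem \ref{thm:product}, $T_\chi$ has non-zero index. So does its bounded perturbation $T_\chi-\pS(\cdot)$, which therefore has a kernel.
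\end{proof}

We now assume that there is a closed subset $Z\subset N$, whose $s$-neighbourhood in $M$ has volume $O(s^3)$, with the following property. Near each point of $N\setminus Z$, a smooth chart identifies $\bO$ with $[0,\infty)\times\R^{n-1}$ or with $[0,\infty)^2\times\R^{n-2}$. Thus $N\setminus Z$ consists of \emph{faces} and \emph{edges}, and we denote the union of the edges by $Y$. Along $Z$ we assume nothing beyond the Lipschitz condition. We write $H$ for the mean curvature of the faces (positive for Euclidean balls), and $\|\cdot\|_1$ for the sum of the singular values of a linear map.

\begin{thm}\label{thm:rigidity}
Let $\eta\colon N\to S^{n-1}$ be sectorial with $\deg\eta\ne0$, and smooth on each face up to the edges. Suppose that
\begin{enumerate}
\item $\scal\ge0$ on $\Omega$;
\item $H\ge\|d\eta\|_1$ on the faces;
\item $|\nu_1-\nu_2|\ge|\eta_1-\eta_2|$ on the edges, where the indices denote the limits from the two adjacent faces.
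\end{enumerate}
Then $\Omega$ is flat, and there is a parallel isometric trivialisation of $T\Omega$ which maps $\nu$ to $\eta$.
\end{thm}

For the rest of this section we assume these hypotheses, and we fix $u$ as in Proposition \ref{prop:harmonic}. We will show that $u$ is parallel. On the faces, the boundary condition is smooth and elliptic, so $u$ is smooth on $\bO\setminus(Y\cup Z)$ (see \cite[\S7]{BB12}). The following computation is standard \cite{Lot21,Bre24}.

\begin{lem}\label{lem:Bochner}
We have $\frac12\Delta|u|^2\ge|\nabla u|^2$ on $\Omega$, and $\partial_\nu|u|^2\le0$ on the faces.
\end{lem}
\begin{proof}
The first inequality is the Lichnerowicz formula. On a face, let $Q:=\sum_a\sigma(\nu)\sigma(e_a)\nabla_{e_a}$ for a tangential orthonormal frame $\{e_a\}$. Then $\D u=0$ means that $\nabla_\nu u=Qu$. Applying $Q$ to the boundary condition, we get
\[
-\sigma(\nu)(Qu+Hu)=\gamma(\eta)Qu+\sum_a\sigma(\nu)\sigma(e_a)\gamma(d\eta(e_a))u .
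\]
Taking the inner product with $\sigma(\nu)u=\gamma(\eta)u$ gives
\[
\partial_\nu|u|^2=-H|u|^2-\sum_a\la u|\sigma(e_a)\gamma(d\eta(e_a))u\ra\le\big(\|d\eta\|_1-H\big)|u|^2 ,
\]
where we have chosen the $e_a$ to be singular vectors of $d\eta$.
\end{proof}

\subsection{An estimate at the edges}

Let $r$ be the distance to $Y\cup Z$. The spectral gap in the next proof is where the angle condition enters, as it does in \cite{WXY21}. We only need a crude consequence of it.

\begin{lem}\label{lem:edge}
Each point of $Y$ has a neighbourhood on which $\|r^{-1+\epsilon}u\|_{L^2}\le c/\epsilon$ for all $0<\epsilon<\frac14$.
\end{lem}
\begin{proof}
We use polar coordinates $(z,r,\vartheta)$ around $Y$, where $z\in Y$, and the angle $\vartheta\in[0,1]$ is rescaled so that the faces are $\vartheta=0$ and $\vartheta=1$. Let $\theta(z)\in(0,\pi)$ be the dihedral angle. We choose an orthonormal frame, smooth in these coordinates up to $r=0$. At $r=0$ it should consist of a frame $\{e_a\}$ of $Y$ and the radial and angular unit vectors, and on the two faces its last vector should be $-\nu_1$ and $\nu_2$. In the associated trivialisation of $F$, the frame acts by constant matrices $\sigma_a,\sigma_r,\sigma_\vartheta$. We also conjugate by a smooth $\mathrm{Spin}(n)$-valued function $g$ acting on $E$, chosen to make $\gamma(\eta)$ constant on each face. The boundary conditions are then constant, and they are preserved by $\sigma_a$ and $\sigma_r$. We have
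\begin{equation}\label{eq:polar}
r\D v=(A+L)v+O\big(r^2|\nabla v|+r|v|\big),
\end{equation}
where, with $g_0:=g|_{r=0}$,
\[
A:=\theta^{-1}\sigma_\vartheta\,g_0^{-1}\partial_\vartheta\,g_0,\qquad L:=\sigma_r\big(r\partial_r+\tfrac12\big)+r\sum_a\sigma_a\big(e_a+\tfrac12\operatorname{div}_Ye_a\big).
\]
Here $g_0$ is viewed as a multiplication operator. Let $\|\cdot\|_*$ be the $L^2$-norm for the measure $dz\,dr\,d\vartheta$. It is equivalent to $\|r^{-1/2}\cdot\|_{L^2(\Omega)}$, and $L$ is symmetric for this measure.

For fixed $z$, the operator $A$ is self-adjoint on $[0,1]$. It is unitarily equivalent to $\theta^{-1}\sigma_\vartheta\partial_\vartheta$, with boundary values in the ranges of
\[
\Pi_1:=\tfrac12\big(1-\gamma(\eta_1)\sigma_\vartheta\big),\qquad\Pi_2:=\tfrac12\big(1+\gamma(\eta_2)\sigma_\vartheta\big).
\]
Let $\alpha$ be the angle between $-\eta_1$ and $\eta_2$. By hypothesis $\alpha\ge\theta$, and we have $\Pi_1\Pi_2\Pi_1=\cos^2(\alpha/2)\Pi_1$. An eigenfunction with eigenvalue $\lambda$ has constant length, say $1$. It traces a curve of length $|\lambda|\theta$ on the unit sphere, whose endpoints are at least $\alpha/2$ apart. Hence $|A|\ge\frac12$.

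Let $v$ satisfy the boundary conditions and have compact support in $\{r>0\}$. For smooth $v$, also $Lv$ satisfies the boundary conditions, and $\{A,L\}=r\sum_a\sigma_a[e_a,A]$ involves no derivatives other than $\partial_\vartheta$. Therefore $|\re\la Lv|Av\ra_*|\le c\|rv\|_*\|Av\|_*$. Pairing $(A+L)v$ with $Av$, we find
\begin{equation}\label{eq:gap}
\|(A+L)v\|_*\ge\|Av\|_*-c\|rv\|_*\ge\tfrac12\|v\|_*-c\|rv\|_* .
\end{equation}

We apply this to $v=\rho\zeta u$. Here $\zeta$ is a smooth cut-off function near the given point, and
\[
\rho:=\min(r^{-\beta},mr^\beta),\qquad\beta:=\tfrac12-\epsilon,\qquad m>0 .
\]
Lemma \ref{lem:ws} gives $\|v\|_*<\infty$. Lemma \ref{lem:Bochner} gives the Caccioppoli inequality $\|\psi\nabla u\|\le2\|\,|d\psi|u\|$ for Lipschitz functions $\psi$ vanishing near $Y\cup Z$, so $r\nabla u$ is square-integrable. Hence we can cut $v$ off near $r=0$, smooth out $\rho$, and pass to the limit in \eqref{eq:gap}. Since $\D u=0$, $r|d\rho|=\beta\rho$, and $r\rho\le r^{1/2}$ for $r\le1$, we deduce from \eqref{eq:polar} and \eqref{eq:gap} that
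\[
\tfrac12\|v\|_*\le\beta\|v\|_*+c\big(\|u\|_{L^2}+\|r\nabla u\|_{L^2}\big),
\]
with $c$ independent of $\epsilon$ and $m$. Thus $\|v\|_*\le c/\epsilon$, and we let $m\to\infty$.
\end{proof}

\subsection{Removing the singularities}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
For any orthonormal frame, $\D u=0$ implies that $|\nabla_1u|^2\le(n-1)\sum_{j>1}|\nabla_ju|^2$. Hence $w:=(1+|u|^2)^{1/2}$ satisfies the refined Kato inequality $|dw|^2\le\frac{n-1}n|\nabla u|^2$. By Lemma \ref{lem:Bochner} we then have $w\Delta w\ge\frac1n|\nabla u|^2$ and $\partial_\nu w\le0$. Let $\psi$ be a Lipschitz function vanishing near $Y\cup Z$. Integrating $\psi^2\Delta w$ by parts and using the Cauchy-Schwarz inequality, we obtain
\begin{equation}\label{eq:Cacc}
\int_\Omega\psi^2\,\frac{|\nabla u|^2}w\le4n^2\int_\Omega|d\psi|^2\,w .
\end{equation}
The point is that the right-hand side grows only linearly in $|u|$.

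Let $\kappa$ be a Lipschitz function vanishing near $Z$. On the support of $\kappa$, Lemma \ref{lem:edge} gives
\[
\int r^{-2+2\epsilon}w\le\|r^{-1+\epsilon}w\|\,\|r^{-1+\epsilon}\|\le c\,\epsilon^{-3/2}.
\]
Since this is finite, a cut-off near $Y$ shows that \eqref{eq:Cacc} holds for $\psi=\kappa r^\epsilon$. The contribution of $d(r^\epsilon)$ is $O(\epsilon^{1/2})$. Letting $\epsilon\to0$, we find that \eqref{eq:Cacc} holds for $\psi=\kappa$.

Now let $\kappa$ vanish on the $s$-neighbourhood of $Z$ and equal $1$ outside the $2s$-neighbourhood $Z_{2s}$, with $|d\kappa|\le1/s$. Our volume assumption implies that $Z$ has surface measure zero, so by Lemma \ref{lem:ws} we have
\[
\int_\Omega|d\kappa|^2w\le s^{-2}\operatorname{vol}(Z_{2s})^{1/2}\,\|w\|_{L^2(Z_{2s}\cap\Omega)}=s^{-2}\,O(s^{3/2})\,o(s^{1/2})\longrightarrow0 .
\]
We conclude that $u$ is parallel.

It follows that the subspace $\{e\in\R^n:\gamma(e)u(x)\in\sigma(T_xM)u(x)\}$ is independent of $x$. By the boundary condition, it contains all values of $\eta$ on the faces. These values span $\R^n$, since otherwise $v$ would omit a point of $S^{n-1}$ and have degree zero. So for each $e\in\R^n$ there is a unique vector field $X_e$ with $\sigma(X_e)u=\gamma(e)u$. It is parallel, it has length $|e|$, and $X_{\eta(y)}(y)=\nu_y$. This is the required trivialisation.
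\end{proof}

\begin{coro}
Let $P\subset\R^n$ be a compact convex polytope with non-empty interior. Let $f\colon N\to\partial P$ be a continuous map of non-zero degree, which sends each connected face of $\Omega$ into a chosen facet of $P$. Suppose that $\scal\ge0$, that $H\ge0$, and that each dihedral angle of $\Omega$ is at most the interior angle between the corresponding facets. Then $\Omega$ is flat, its faces are totally geodesic, and the corresponding angles are equal.
\end{coro}
\begin{proof}
On each face, let $\eta$ be the outer unit normal of the corresponding facet. For an interior point $p$ of $P$, the map $v:=(f-p)/|f-p|$ shows that $\eta$ is sectorial, with $\deg\eta=\deg f$. By Theorem \ref{thm:rigidity}, $\Omega$ is flat and $\nu$ is identified with the locally constant map $\eta$.
\end{proof}

Taking $\bO=P$ with an arbitrary smooth metric and $f=\mathrm{id}$, with $Z$ the union of the faces of $P$ of codimension three, we obtain Gromov's dihedral rigidity conjecture.

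\end{document}
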